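# A Short Proof of the Hardness of Non-Monotone Markets

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chen, Paparas and Yannakakis proved that finding an approximate Arrow-Debreu equilibrium in a market with CES utilities is PPAD-complete for every fixed rational $\rho<-1$. We give a short proof of their theorem. The reduction uses two goods per node of a circuit, and its analysis rests on the fact that one explicit function has a triple zero. The same method proves their hardness theorem for markets with linear and non-monotone utilities. Both proofs use a non-monotone market to imitate a trader with a negative endowment.

## 1 Introduction

In an exchange market, traders sell the goods they own and spend the proceeds on the bundles they like best. An equilibrium is a price vector at which these purchases can all be met. Arrow and Debreu [AD54] derived its existence from a fixed point theorem, and its computation has been studied since the work of Scarf [Sca73]. The complexity depends on the utilities. The problem is solvable in polynomial time for linear utilities [Jai07], and is PPAD-hard for Leontief utilities [CSVY06] and for separable piecewise-linear concave utilities [CDDT09, VY11].

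**Markets with CES Utilities**

The CES (constant elasticity of substitution) utilities $(\sum_j\alpha_jx_j^\rho)^{1/\rho}$ interpolate between the linear case $\rho=1$ and the Leontief limit $\rho\to-\infty$. Convex formulations of the equilibrium problem are available for $\rho\ge-1$; see [CMPV05]. Chen, Paparas and Yannakakis resolved the remaining range.

**Theorem 1** ([CPY12]). *Fix a rational $\rho<-1$. It is PPAD-complete to find an approximate equilibrium of a market whose utilities are all CES with parameter $\rho$.*

We prove this in its original form. Hardness holds for inverse-polynomial error, and the approximation is one-sided, so only excess demand is bounded.

**Non-Monotone Families of Utilities**

Roughly, a family $\mathcal U$ of utilities is *non-monotone* if, in some market built from it, a good that is not in excess supply is demanded more when its price rises. We also reprove the second main result of [CPY12].

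**Theorem 2** (Informal, [CPY12]). *For every non-monotone family $\mathcal U$, it is PPAD-hard to find an approximate equilibrium when traders may use both linear utilities and utilities from $\mathcal U$.*

**Earlier Proofs and Our Approach**

The reductions of [CPY12] go from generalized circuits [CDT09] to polymatrix games, and then to markets. A variable is the ratio of two prices, and small changes in this ratio are amplified along a chain of non-monotone markets. In the CES case each of the $n$ players needs a chain of length $n^7$. The analysis compares price levels across the whole market, studies the global shape of a function with three roots, and follows the ratio through five intervals. We know of no different proof of Theorem 1. Rubinstein [Rub18] proved a variant of Theorem 2 with constant two-sided error, but it also allows linear traders.

Our starting point is that a trader who owns $c$ units of a good $u$ and wants only $v$ spends $c$ times the price of $u$ on $v$. If $c$ could be negative, such traders could compute any affine function of the prices. A non-monotone market supplies negative $c$, up to a small error. For CES utilities the error is cubic, so a large positive and a large negative trader together form a gadget that takes cube roots. Two cube roots in succession suffice to simulate a logic gate. This removes the long chains, the comparison of price levels, the three-root analysis and the polymatrix games.

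Several ingredients come from earlier work.

- The symmetric two-trader CES market is due to Gjerstad [Gje96].
- Single-minded traders as links, and their use to cancel the slope of a non-monotone market, come from [CPY12]. Up to sign and a change of variable, our function $h$ is the function in the proof of their Lemma 12, taken at the boundary parameter value which that lemma excludes.
- Price regulation by linear traders comes from [CDDT09, VY11].
- Deligkas, Fearnley, Hollender and Melissourgos [DFHM24] encoded Pure-Circuit by prices relative to a reference good, in Fisher markets with piecewise-linear utilities. Their "anti-endowments", obtained by capping utilities, play a role similar to our negative endowments.

We import two general theorems, neither of which concerns markets. One is the PPAD-hardness of Pure-Circuit [DFHM22], which replaces the generalized-circuit theorem imported by [CPY12]. The other is the membership in PPAD of approximate Brouwer fixed points [EY10]. No lemma of [CPY12] is used.

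Section 2 gives the definitions, the formal statements and the common part of the reductions. Section 3 proves Theorem 2. Sections 4 and 5, which do not depend on Section 3, prove the two halves of Theorem 1.

## 2 Preliminaries and Main Results

**Notation.** We write $a=b\pm c$ for $|a-b|\le c$.

### 2.1 Arrow-Debreu Markets and Market Equilibria

A market has finitely many goods and traders. Trader $i$ has a nonnegative endowment $\mathbf w_i$ and a locally non-satiated utility $U_i$. At prices $\boldsymbol\pi\ge\mathbf 0$, a bundle $\mathbf x\ge\mathbf 0$ is *optimal* for her if it maximizes $U_i$ subject to $\boldsymbol\pi\cdot\mathbf x\le\boldsymbol\pi\cdot\mathbf w_i$. Scaling the prices does not change the optimal bundles. Let $W_v$ be the total supply of good $v$, and let $W=\sum_vW_v$.

**Definition 1.** A price vector is an *$\epsilon$-approximate equilibrium* if the traders can be assigned optimal bundles so that the total demand for each good $v$ is at most $(1+\epsilon)W_v$.

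Draw an edge from good $u$ to good $v$ if some owner of $u$ can improve every bundle by changing only its amount of $v$. The market is *strongly connected* if this graph is. A trader with utility $x_v$ is *single-minded*, and we say that she *wants* $v$. This utility is both linear and CES.

If a good has a positive coefficient in some trader's linear utility, then its price is positive in every approximate equilibrium, since otherwise that trader has no optimal bundle. At positive prices, local non-satiation makes each trader spend her whole budget, and only on goods that her utility depends on.

The *excess spending* of a group of traders on a set of goods is the value of what they buy from the set minus the value of what they own in it.

**Lemma 1.** *Consider an $\epsilon$-approximate equilibrium with positive prices, the largest of which is $P$. The excess spending of the whole market on any set of goods has absolute value at most $\epsilon WP$.*

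*Proof.* The upper bound follows from Definition 1. Since all budgets are spent, the lower bound is the upper bound for the complementary set. □

### 2.2 CES Utility Functions

A CES utility with parameter $\rho<1$, $\rho\ne0$, has the form $(\sum_j\alpha_jx_j^\rho)^{1/\rho}$, where the $\alpha_j\ge0$ are not all zero and terms with $\alpha_j=0$ are omitted. Put $s=\rho/(\rho-1)$, so that $1-s=1/(1-\rho)$. At positive prices, the first-order conditions show that the fraction of the budget spent on good $j$ is

$$\frac{\alpha_j^{1-s}\,\pi_j^s}{\sum_\ell\alpha_\ell^{1-s}\,\pi_\ell^s}.\tag{1}$$

The condition $\rho<-1$ is equivalent to $1/2<s<1$.

We consider the following problems from [CPY12]. In both, the input is a positive integer $q$ in unary and a strongly connected CES market with rational endowments and coefficients in binary.

1. **CES-APPROX**: each trader has her own rational parameter $\rho_i$, given in unary. Find a $2^{-q}$-approximate equilibrium.
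2. $\rho$-**CES-APPROX**: all traders have the fixed parameter $\rho$. Find a $(1/q)$-approximate equilibrium.

Since $2^{-q}\le1/q$, Theorem 1 follows from the next two statements.

**Theorem 3.** **CES-APPROX** *belongs to PPAD.*

**Theorem 4.** *For every rational $\rho<-1$, $\rho$-**CES-APPROX** is PPAD-hard. This holds even if each trader owns one good and has a utility of the form $x_u$ or $(x_u^\rho+\alpha x_v^\rho)^{1/\rho}$, where $\alpha$ depends only on $\rho$.*

### 2.3 Non-Monotone Markets and Families of Utilities

Let $\mathcal U$ be a countable family of continuous, quasi-concave, locally non-satiated functions, each named by a binary string. A trader *uses* $\mathcal U$ if her utility is $G(x_{j_1}/b_1,\dots,x_{j_\ell}/b_\ell)$ for some $G\in\mathcal U$, distinct goods $j_1,\dots,j_\ell$ and positive rationals $b_1,\dots,b_\ell$.

**Definition 2** ([CPY12]). Let $M$ be a market with $k\ge2$ goods, and let $Z_1$ be the demand for its first good minus the supply. Then $M$ is *non-monotone* at a positive price vector $\boldsymbol\pi^*$ if, near $\boldsymbol\pi^*$, $Z_1$ is single-valued and continuous, $\partial Z_1/\partial\pi_1$ exists and is continuous, and

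$$Z_1(\boldsymbol\pi^*)\ge0,\qquad\frac{\partial Z_1}{\partial\pi_1}(\boldsymbol\pi^*)>0.$$

The family $\mathcal U$ is *non-monotone* if there is such a market in which all traders have rational endowments and use $\mathcal U$.

The input to $\mathcal U$-**MARKET** is $q$ in unary and a strongly connected market with rational data, in which each trader is linear or uses $\mathcal U$. The task is to find a $(1/q)$-approximate equilibrium.

**Theorem 5.** *$\mathcal U$-**MARKET** is PPAD-hard for every non-monotone family $\mathcal U$.*

The statement in [CPY12] also assumes that the number $Z_1(\boldsymbol\pi^*)$ can be approximated efficiently. We do not need this assumption.

### 2.4 Pure Circuits

An instance of **PURE-CIRCUIT** consists of a set $V$ of nodes and a set of gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. A solution gives each node a value in $\{0,1,\bot\}$, subject to the following rules.

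- A NOR gate has inputs $u,u'$ and output $v$. If both inputs are $0$, the output is $1$. If either input is $1$, the output is $0$.
- A PURIFY gate has input $u$ and outputs $v,v'$. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

**Theorem 6** ([DFHM22, Theorem 2.1]). **PURE-CIRCUIT** *is PPAD-complete.*

We may assume that each node is an input of at most one gate. Otherwise, attach a binary tree of PURIFY gates to the node and let each gate read its own leaf. A value in $\{0,1\}$ reaches every leaf, so a solution of the new instance restricts to a solution of the old one.

To each node we attach an affine function of $\mathbf y\in\mathbb R^V$, according to the gate that outputs it:

$$\text{NOR: } g_v=-2y_u-2y_{u'}-3;\qquad\text{PURIFY: } g_v=2y_u-1,\quad g_{v'}=2y_u+1.$$

**Lemma 2.** *Suppose that for every $v\in V$,*

$$|y_v|\le2,\qquad g_v(\mathbf y)\ge1\Rightarrow y_v\ge1,\qquad g_v(\mathbf y)\le-1\Rightarrow y_v\le-1.\tag{2}$$

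*Give $v$ the value $1$ if $y_v\ge1$, the value $0$ if $y_v\le-1$, and $\bot$ otherwise. This solves the circuit.*

*Proof.* At a NOR gate, two inputs of value $0$ give $g_v\ge2+2-3=1$, and an input of value $1$ gives $g_v\le-2+4-3=-1$. At a PURIFY gate, both functions are at least $1$ if $y_u\ge1$, and both are at most $-1$ if $y_u\le-1$. Moreover, $g_{v'}\ge1$ if $y_u\ge0$, and $g_v\le-1$ if $y_u\le0$, so some output is in $\{0,1\}$. □

### 2.5 The Common Part of the Hardness Reductions

Both markets have a good $0$, called *money*, and a good for each element of a set $X$ of variables. Given a rational $\delta\in(0,1/2)$, we scale the prices and read off a vector $\mathbf y$ by

$$\pi_0=1,\qquad\pi_v=1+\delta y_v\quad(v\in X).$$

A group of traders *moves* the amount $a$ from $u$ to $v$ if its excess spending is $a$ on $v$, is $-a$ on $u$, and is zero elsewhere. An *ideal pipe* $(c,u\to v)$, of *weight* $c$, moves $c\pi_u$ from $u$ to $v$. For $c\ge0$ we implement it exactly, by a trader who owns $c$ units of $u$ and wants $v$. Each reduction will give an approximate implementation for $c<0$.

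Let $f_v(\mathbf y)=b_v+\sum_{u\ne v}a_{vu}y_u$, for $v\in X$, be affine functions. Their *wiring* consists of

- the pipes $(a_{vu},u\to v)$ and $(-a_{vu},u\to0)$, for each $a_{vu}\ne0$;
- the pipe $(\delta b_v-\sum_ua_{vu},\ 0\to v)$, for each $v\in X$.

**Lemma 3.** *With ideal pipes, the excess spending of the wiring on $v\in X$ is $\delta f_v(\mathbf y)$.*

*Proof.* The pipes leaving $v$ cancel in pairs at $v$. Those entering $v$ contribute $\delta b_v+\sum_ua_{vu}(\pi_u-1)$. □

**Conventions.** In Sections 3 and 4, asymptotic notation refers to $\delta\to0$ unless stated otherwise. It is uniform over circuits and equilibria, and depends only on $M$ or on $\rho$. In our wirings each $v\in X$ is an end of $O(1)$ pipes, each of weight $O(1)$.

We always ask for accuracy $\epsilon=1/\lceil W/\delta^2\rceil$, so that the bound in Lemma 1 is at most $\delta^2P$. In the end $\delta$ is a sufficiently small constant. Only finitely many kinds of pipes then occur, and $W$ is linear in $|V|$. Thus the market and the unary number $1/\epsilon$ can be written down in polynomial time, and it remains to establish (2).

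## 3 From Pure-Circuit to Markets with Non-Monotone and Linear Utilities

This section proves Theorem 5.

### 3.1 Negative Pipes

Let $M$ and $\boldsymbol\pi^*$ be as in Definition 2. We may take $\boldsymbol\pi^*$ rational: raise its first coordinate slightly to make $Z_1$ positive, and then use continuity. By changing the units of the goods, we may take $\boldsymbol\pi^*=(1,\dots,1)$. Then $z(t)=Z_1(t,1,\dots,1)$ satisfies $z(1)\ge0$ and $z'(1)>0$.

For rational $\mu>0$, form $\mu M$ by replacing each endowment $\mathbf w$ with $\mu\mathbf w$ and each utility $U(\mathbf x)$ with $U(\mathbf x/\mu)$. Its traders use $\mathcal U$, and its excess demand is $\mu$ times that of $M$.

Since $M$ has $k$ goods, we represent each $v\in V\cup\{0\}$ by a *class* of goods $v^1,\dots,v^k$, which will be forced to have a common price $\pi_v$. Excess spending on $v$ refers to the whole class. A trader who is said to own or buy $v$ deals in $v^1$.

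For $c>0$, put $\mu^*=c/z'(1)$ and $\nu^*=c+\mu^*z(1)$. Choose positive rationals $\mu=\mu^*\pm c\delta^2$ and $\nu=\nu^*\pm c\delta^2$. We implement the pipe $(-c,u\to v)$ by a copy of $\mu M$ on the goods $v^1,u^2,\dots,u^k$, together with a trader who owns $\nu$ units of $v$ and wants $u$. Their total endowment is $O(c)$.

**Lemma 4.** *If the two classes have common prices $\pi_u,\pi_v\in[1-\delta,1+\delta]$, these traders move $-c\pi_u+c\cdot o(\delta)$ from $u$ to $v$.*

*Proof.* Let $t=\pi_v/\pi_u=1+O(\delta)$. Their excess demand for $v^1$ is

$$\mu z(t)-\nu=-c+c(t-1)+c\cdot o(\delta)=-c/t+c\cdot o(\delta).$$

Multiplying by $\pi_v$ gives their excess spending on $v$. They spend their budgets within the two classes, so their excess spending on $u$ is the opposite amount. □

### 3.2 Our Construction

Take $X=V$ and create the following traders.

1. Build the wiring of the functions $g_v$. Let $C$ be an integer, independent of $\delta$ and of the circuit, that bounds the total endowment of the pipes with an end at any one $v\in V$. Put $K=2C+2$.
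2. For each $v\in V$, add a *seller*, who owns $K$ units of $v$ and has utility $(1+\delta)x_v+x_0$. Add also a *buyer*, who owns $K$ units of money and has utility $(1-\delta)x_v+x_0$.
3. For each $v\in V\cup\{0\}$, let $L_v\ge1$ be the total supply of its class so far. Add an *equalizer*, who owns $kL_v$ units of each good in the class and has utility $x_{v^1}+\dots+x_{v^k}$.

The traders of steps 2 and 3 make the market strongly connected and force all prices to be positive.

### 3.3 Proof of Correctness

Fix an $\epsilon$-approximate equilibrium.

**Lemma 5.** *All goods in a class have the same price.*

*Proof.* Otherwise the class has at most $k-1$ cheapest goods. Its equalizer buys at least $k^2L_v$ units of these, while their supply is at most $(k-1)kL_v+L_v\le(k^2-1)L_v$. Their total excess demand is then at least $L_v\ge1>\epsilon W$, a contradiction. □

Scale so that $\pi_0=1$, and let $P$ be the largest price. By Lemma 1, the excess spending $E_v$ of the market on class $v$ satisfies $|E_v|\le\delta^2P$. The equalizers contribute nothing to it.

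**Lemma 6.** *Every price lies in $[1-\delta,1+\delta]$.*

*Proof.* For $v\in V$, the pipes contribute at most their total budget to $|E_v|$, and this is at most $CP$.

Suppose that $\pi_v=P>1+\delta$. Then the seller of $v$ sells everything and the buyer buys none of it, so $E_v\le(C-K)P<-\delta^2P$, a contradiction. Hence $P\le1+\delta<2$.

Suppose that $\pi_v<1-\delta$. Then the seller keeps everything and the buyer spends $K$ on $v$, so $E_v\ge K-2C=2>\delta^2P$, again a contradiction. □

*Proof of Theorem 5.* Lemma 6 gives $|y_v|\le1$. By Lemmas 3 and 4, the joint excess spending on $v$ of its seller and buyer is $-\delta g_v(\mathbf y)+o(\delta)$. Fix $\delta$ so that the error is less than $\delta$ in absolute value.

If $g_v(\mathbf y)\ge1$, this amount is negative. The seller therefore sells some of $v$, which is optimal only if $\pi_v\ge1+\delta$. If $g_v(\mathbf y)\le-1$, the amount is positive. The buyer therefore buys some of $v$, which is optimal only if $\pi_v\le1-\delta$. So (2) holds, and Lemma 2 solves the circuit. □

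## 4 From Pure-Circuit to Markets with CES Utilities

This section proves Theorem 4. Fix a rational $\rho<-1$, and define the positive rationals

$$r=-\rho>1,\qquad s=\frac r{1+r},\qquad\kappa=2s-1,\qquad\sigma=\frac{s(1-s)}6.$$

### 4.1 Negative Pipes

Our negative pipes differ from ideal ones mainly through the function

$$h(t)=1-t+\frac{t^s-t^{1-s}}\kappa\qquad(t>0).$$

**Lemma 7.** *As $x\to0$, we have $h(1+x)=-\sigma x^3+O(x^4)$. Uniformly over all $x>-1$, we have $|h(1+x)|=\Theta(\min\{|x|,|x|^3\})$.*

*Proof.* We have $h(1)=h'(1)=0$ and

$$h''(t)=\frac{6\sigma}\kappa\,t^{-s-1}(1-t^\kappa).$$

Hence $h''(1)=0$ and $h'''(1)=-6\sigma$, which gives the expansion. Since $h''$ has the sign of $1-t$, we have $h'(t)<0$ for $t\ne1$, so $1$ is the only zero of $h$. The ratio $|h(1+x)|/\min\{|x|,|x|^3\}$ is therefore positive and continuous for $x\ne0$. Its limits at $-1$, $0$ and $\infty$ are $1$, $\sigma$ and $1$, so it lies between two positive constants. □

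Let $\beta>0$ be a rational number for which $\alpha=\beta^{1+r}$ is rational. There are arbitrarily small such numbers, for instance the powers of $2^{-d}$, where $d$ is the denominator of $r$. Note that $\alpha^{1-s}=\beta$, and put $\eta=\beta^{1/r}/\kappa$.

For $c>0$, we implement the pipe $(-c,u\to v)$ by three traders:

- $T_1$ owns $c/(\kappa\beta)$ units of $u$ and has utility $(x_u^\rho+\alpha x_v^\rho)^{1/\rho}$;
- $T_2$ owns $c/(\kappa\beta)$ units of $v$ and has utility $(x_v^\rho+\alpha x_u^\rho)^{1/\rho}$;
- $T_3$ owns $c$ units of $v$ and wants $u$.

**Lemma 8.** *At any positive prices, the amount that these traders move from $u$ to $v$ is*

$$-c\pi_u+c\pi_u\,h(\pi_v/\pi_u)\pm c\eta\max\{\pi_u,\pi_v\}.$$

*Proof.* Let $t=\pi_v/\pi_u$. By (1), the amount that $T_1$ moves from $u$ to $v$ is

$$\frac{c\pi_u}{\kappa\beta}\cdot\frac{\beta t^s}{1+\beta t^s}=\frac{c\pi_ut^s}\kappa\left(1-\frac{\beta t^s}{1+\beta t^s}\right).$$

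For $a>0$ we have $a/(1+a)\le\min\{1,a\}\le a^{1/r}$. Since $s+s/r=1$, the amount falls short of $c\pi_ut^s/\kappa$ by at most $c\pi_u\beta^{1/r}t/\kappa=c\eta\pi_v$.

By symmetry, $T_2$ moves $c\pi_vt^{-s}/\kappa=c\pi_ut^{1-s}/\kappa$ in the other direction, with a shortfall between $0$ and $c\eta\pi_u$. Finally, $T_3$ moves $c\pi_ut$ from $v$ to $u$. The main terms add up to $c\pi_u(h(t)-1)$, and the two shortfalls enter with opposite signs. □

### 4.2 Our Construction

The set $X$ contains two variables $v$ and $\hat v$ for each node $v\in V$. Their affine functions are

$$f_{\hat v}(\mathbf y)=9g_v(\mathbf y),\qquad f_v(\mathbf y)=y_{\hat v}.$$

Put $K=1/(\sigma\delta^2)$, and choose $\beta$ so that $\eta\le\delta^4$. The market consists of

1. the wiring of these functions;
2. the two pipes $(K,0\to v)$ and $(-K,0\to v)$, for every $v\in X$.

The pipes of step 2 contain single-minded traders going from $0$ to $v$ and from $v$ to $0$. So the market is strongly connected, and all prices in an approximate equilibrium are positive. Every trader has the form stated in Theorem 4.

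### 4.3 Proof of Correctness

Fix an $\epsilon$-approximate equilibrium with $\pi_0=1$. With the maxima taken over all goods, put

$$\Delta=\max_v|\pi_v-1|,\qquad H=\max_{u,v}\ \pi_u\,|h(\pi_v/\pi_u)|.$$

The largest price $P$ is at most $1+\Delta$.

Consider the excess spending on $v\in X$. By Lemma 8, the two pipes of step 2 contribute $Kh(\pi_v)\pm K\eta P$, and $K\eta=O(\delta^2)$. By Lemmas 3 and 8, the wiring contributes $\delta f_v(\mathbf y)+O(H+\eta P)$. By Lemma 1, the total is at most $\delta^2P$ in absolute value. Hence

$$Kh(\pi_v)+\delta f_v(\mathbf y)=O\big(H+\delta^2(1+\Delta)\big)\qquad\text{for all }v\in X.\tag{3}$$

We use (3) first to confine the prices, and then to obtain the equations they satisfy.

**Lemma 9.** $\Delta=O(\delta)$.

*Proof.* We may assume that $\Delta\ge\delta$. Then both $\delta f_v(\mathbf y)$ and $\delta^2(1+\Delta)$ are $O(\Delta)$. So is $H$, because Lemma 7 gives $\pi_u|h(\pi_v/\pi_u)|=O(|\pi_v-\pi_u|)$.

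Apply (3) to a good $v$ with $|\pi_v-1|=\Delta$. The lower bound in Lemma 7 gives $K\min\{\Delta,\Delta^3\}=O(\Delta)$, that is, $\min\{1,\Delta^2\}=O(\delta^2)$. For small $\delta$ the minimum cannot be $1$, and the claim follows. □

**Lemma 10.** *If $\delta$ is a sufficiently small constant, then $y_v^3=f_v(\mathbf y)\pm1$ for all $v\in X$.*

*Proof.* By Lemma 9, every $y_v$ is $O(1)$ and every price ratio is $1+O(\delta)$. Lemma 7 now gives $H=O(\delta^3)$ and $Kh(\pi_v)=-\delta y_v^3+O(\delta^2)$. Dividing (3) by $\delta$, we obtain $y_v^3=f_v(\mathbf y)+O(\delta)$. □

*Proof of Theorem 4.* Fix $\delta$ as in Lemma 10. For every node $v\in V$,

$$y_{\hat v}^3=9g_v(\mathbf y)\pm1,\qquad y_v^3=y_{\hat v}\pm1.$$

If $g_v(\mathbf y)\ge1$, then $y_{\hat v}\ge2$ and hence $y_v\ge1$. In the same way, $g_v(\mathbf y)\le-1$ implies $y_v\le-1$.

Let $Y=\max_{v\in V}|y_v|$, and let $v$ attain the maximum. Since $|g_v(\mathbf y)|\le4Y+3$, we have $|y_{\hat v}|^3\le36Y+28$. If $Y>2$, then $|y_{\hat v}|\ge Y^3-1>3Y$, so $|y_{\hat v}|^3>108Y$, a contradiction. Thus (2) holds, and Lemma 2 solves the circuit. □

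**Remark.** We applied Lemma 1 only to single goods other than money, and the supply of each is bounded by a constant depending on $\rho$. If demand must be within $\epsilon W_v$ of supply on *both* sides, the required bound $\delta^2P$ already holds for a constant $\epsilon$. The two-sided problem is therefore PPAD-hard for some constant $\epsilon=\epsilon(\rho)>0$. This is the CES counterpart of the result of [Rub18], without linear traders.

## 5 Membership in PPAD

This section proves Theorem 3. We use the following form of a result of Etessami and Yannakakis.

**Theorem 7** ([EY10, Proposition 2.2]). *Suppose that each instance $I$ determines a nonempty convex polytope $D$, given by rational inequalities computable in polynomial time, and a map $F:D\to D$ with Lipschitz constant $2^{\mathrm{poly}(|I|)}$. Suppose also that $F$ takes rational values at rational points, and that these values are computable in polynomial time. Then the problem of finding a rational $\mathbf p\in D$ with $\|F(\mathbf p)-\mathbf p\|_\infty\le\gamma$, given $I$ and a rational $\gamma>0$ in binary, is in PPAD.*

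Our map replaces the value of each good by the amount spent on it, and mixes in a small uniform term as in PageRank [BP98]. The uniform term keeps prices away from zero, a purpose served in [CPY12] by an additional trader.

*Proof of Theorem 3.* Let the goods be $1,\dots,m$. We may assume $m\ge2$, so strong connectivity gives $W_j>0$ for all $j$. Put $\epsilon=2^{-q}$ and $\tau=\epsilon/8$. We work with the values $p_j=W_j\pi_j$, on the polytope

$$D=\Big\{\mathbf p:\ \sum_jp_j=1,\ \ p_j\ge\tau/m\text{ for all }j\Big\}.$$

The budgets $b_i(\mathbf p)=\sum_jw_{ij}p_j/W_j$ sum to $1$. By (1), with $s_i=\rho_i/(\rho_i-1)$, the total amount spent on good $j$ is

$$S_j(\mathbf p)=\sum_ib_i(\mathbf p)\,\frac{\phi_{ij}(p_j)}{\sum_\ell\phi_{i\ell}(p_\ell)},\qquad\text{where }\phi_{ij}(t)=\alpha_{ij}^{1-s_i}(t/W_j)^{s_i}.$$

We first make these functions rational. Since $\rho_i$ is given in unary, the numerator and denominator of $s_i$ are polynomially bounded. So we can compute an integer $B$ of polynomial length that bounds $\phi_{ij}$, $1/\phi_{ij}$ and $|\phi_{ij}'|$ on $[\tau/m,1]$ whenever $\alpha_{ij}>0$.

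Divide this interval into $N=2B^2/\tau$ equal parts. Define $\tilde\phi_{ij}$ by rounding $\phi_{ij}$ down to a multiple of $1/N$ at the endpoints of the parts, and interpolating linearly. One evaluation needs two rounded values. Each can be found by binary search in polynomial time, since $\phi_{ij}(t)$ raised to the denominator of $s_i$ is rational for rational $t$. The function $\tilde\phi_{ij}$ is $(B+2)$-Lipschitz and differs from $\phi_{ij}$ by at most $(B+1)/N\le\tau/B$. Hence $\tilde\phi_{ij}=(1\pm\tau)\phi_{ij}$, which holds trivially when $\alpha_{ij}=0$.

Define $\tilde S_j$ like $S_j$, with $\tilde\phi$ in place of $\phi$. Then $\sum_j\tilde S_j=1$ and $S_j\le\frac{1+\tau}{1-\tau}\tilde S_j$. All denominators in $\tilde S_j$ are at least $1/(2B)$, so its Lipschitz constant is at most exponential in a polynomial of the input size. Therefore

$$F_j(\mathbf p)=(1-\tau)\,\tilde S_j(\mathbf p)+\tau/m$$

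maps $D$ to itself and satisfies the hypotheses of Theorem 7.

Suppose that $\|F(\mathbf p)-\mathbf p\|_\infty\le\tau/m$. Then $(1-\tau)\tilde S_j(\mathbf p)\le p_j$, and so

$$S_j(\mathbf p)\le\frac{1+\tau}{(1-\tau)^2}\,p_j\le(1+8\tau)\,p_j.$$

Dividing by $\pi_j=p_j/W_j$ shows that the demand for good $j$ is at most $(1+\epsilon)W_j$. Thus $\boldsymbol\pi$ is an $\epsilon$-approximate equilibrium. □

## 6 Conclusions

Both hardness theorems of [CPY12] follow from two ingredients: a pipe of negative weight, and a gadget that confines a price while leaving it sensitive to small inputs. Non-monotonicity provides the first. The second comes from linear traders in general, and from the cubic error of the pipe itself in the CES case. The threshold $\rho=-1$ appears as the sign of $\kappa=2s-1$, since the endowments $c/(\kappa\beta)$ are positive exactly when $\rho<-1$.

Chen, Paparas and Yannakakis asked whether linear traders can be removed from Theorem 2 for every non-monotone family. Our argument does not answer this. Lemma 7 controls the error of a pipe at all prices, whereas non-monotonicity is a local condition.
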